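\documentclass[11pt]{amsart}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts,amssymb,amsthm}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage[all]{xy}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\newcommand{\hP}{\widehat{\Prism}}
\newcommand{\LO}{L\widehat{\Omega}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bn}{\mathbb N}
\newcommand{\bs}{\mathbb S}
\newcommand{\bt}{\mathbb T}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\pp}{\mathbf p}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Td}{\mathrm{Td}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
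\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Topological Hochschild homology and the cyclotomic connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morin proved that the motivic graded pieces of $THH$, $TC^-$ and $TP$ of a quasi-lci ring with bounded torsion are iterated extensions of pieces of its derived de Rham complex and of their reductions modulo $j=2,3,\dots$. He asked for the attaching maps. We construct his bifiltration for an arbitrary map of animated rings, and over the base $\bz$ we determine all the attaching maps. The graded pieces of $TP$, with their Nygaard filtration, are the fibers of a connection on a deformation of derived de Rham cohomology over $\bz[[x]]$, and Morin's filtration is the $x$-adic one. At every prime $p$, including $2$, the connection is the difference quotient of a cyclotomic automorphism of $\bz_p[[x]]$. For smooth rings with \'etale coordinates we deduce closed formulas, in terms of Bernoulli numbers, for the complex $L\Omega^{<n}_{-/\bs}$ of the conjecture on Zeta-values and for its attaching maps.
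\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative ring which is quasi-lci, meaning that $L_{A/\bz}$ has Tor-amplitude in $[-1,0]$, and whose $p$-power torsion is bounded for every prime $p$. Building on \cite{Ant} and \cite{BMS}, Morin \cite{Mor} defined motivic filtrations $F^*$ on $THH(A)$, $TC^-(A)$, $TP(A)$ and $\Sigma^2TC^+(A)=\Sigma^2THH(A)_{h\bt}$. We write
$$\LO_{A/\bs}\{n\}:=\gr^n_FTP(A)[-2n].$$
This complex has a Nygaard filtration $\cN^*$, from which one recovers the graded pieces of the other three theories:
\begin{equation}\label{three}
\begin{aligned}
\gr^n_FTC^-(A)[-2n]&\simeq \cN^n\LO_{A/\bs}\{n\},\\
\gr^n_FTHH(A)[-2n]&\simeq \gr^n_{\cN}\LO_{A/\bs}\{n\},\\
L\Omega^{<n}_{A/\bs}:=\gr^n_F\Sigma^2TC^+(A)[-2n]&\simeq \LO_{A/\bs}\{n\}/\cN^n.
\end{aligned}
\end{equation}
The main theorem of \cite{Mor}, Theorem 1.2 there, refines $F^*$ to a bifiltration $\cZ_{\bz}^*F^*$ and computes its graded pieces from the Hodge completed derived de Rham complex $\LO_{A/\bz}$. For instance,
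$$\gr^0_{\cZ}L\Omega^{<n}_{A/\bs}\simeq L\Omega^{<n}_{A/\bz},\qquad
\gr^j_{\cZ}L\Omega^{<n}_{A/\bs}\simeq L\Omega^{<n-j}_{A/\bz}\otimes^L_{\bz}\bz/j[-1]\quad (j\geq1).$$
This suffices to compute determinants, and it explains the factorials in the conjecture of Flach and Morin on Zeta-values \cite{FM}. It does not determine the complex itself, which also depends on the attaching maps
\begin{equation}\label{attach}
\partial_j:L\Omega^{<n}_{A/\bs}/\cZ^j\longrightarrow L\Omega^{<n-j}_{A/\bz}\otimes^L_{\bz}\bz/j.
\end{equation}
The problem of understanding these maps is raised in \cite[Remark 4.18]{Mor}. In this paper we construct the bifiltration without any hypothesis on the ring or on the base, and then we solve this problem for all four theories.

\subsection{The bifiltration over an arbitrary base}

For $?=HH,C^-,P$ we write $T?$ for $THH$, $TC^-$, $TP$ and $H?$ for $HH$, $HC^-$, $HP$.

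\begin{thm}\label{thmA} (cf. Section \ref{secbif}).
Let $R\to A$ be any map of animated commutative rings. There is a functorial, multiplicative and bicomplete bifiltration $\cZ^*_RF^*T?(A)$ on $T?(A)$, with $\cZ^0_RF^*T?(A)=F^*T?(A)$ and
$$\gr^j_{\cZ_R}F^*T?(A)\simeq F^{*-j}H?(A/R)\hot_R\gr^j_FTHH(R)\qquad (j\geq0),$$
where the tensor product is completed for the Hodge filtration. It recovers the bifiltrations of \cite[Theorem 1.2]{Mor} and, after $p$-completion, those of \cite[Theorem 1.3]{Mor}.

The filtration $F^*T?(A)$ is exhaustive for every quasi-lci ring $A$, with no condition on torsion. For $A=\Fp[a,b]/(a,b)^2$ it is exhaustive neither on $TP(A)$ nor on $TC^-(A)$.
\end{thm}

Thus exhaustiveness is the only assertion of Morin's theorem which needs a hypothesis. The filtration $F^*$ was already extended to animated rings by Bhatt and Lurie \cite[\S6.4]{BL}. That such filtrations need not be exhaustive in that generality is pointed out in \cite[Remark 6.3.6]{BL}; see \cite{Bals} for characteristic zero. The proof of Theorem \ref{thmA} expresses $\cZ^*_R$ as a tensor product, and this formula is the starting point for what follows.

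\subsection{The connection}\label{introconn}

Let $p$ be a prime. Put $\pp=p$ if $p$ is odd and $\pp=4$ if $p=2$, and let $\mu$ be the torsion subgroup of $\bz_p^\times$. In $\bz_p[[q-1]]$ consider the element
$$x=1+\sum_{a\in\mu}q^a\quad (p\text{ odd}),\qquad x=q+q^{-1}\quad (p=2).$$
The subring $\Lambda=\bz_p[[x]]$ is a prism for $\varphi(q)=q^p$ and the ideal $(x)$. It is stable under the automorphism $\gamma:q\mapsto q^{1+\pp}$. We denote by $\cD_{A/\Lambda}\{n\}$ the Nygaard completion of the relative prismatic complex $\varphi^*\Prism_{A\otimes\bz_p/\Lambda}\{n\}$, on which $\gamma$ acts by functoriality. Our main result is the following.

\begin{thm}\label{thmB} (cf. Section \ref{secconn}).
For every animated commutative ring $A$ and every $n\in\bz$ there is a functorial fiber sequence
$$\LO_{A/\bs}\{n\}\longrightarrow\cD^0_A\{n\}\stackrel{\nabla}{\longrightarrow}\cD^1_A\{n\}$$
of complexes with a bicomplete bifiltration $\cN^*\cZ^*$, which on the left is given by the filtrations of Nygaard and Morin. It has the following properties.
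\begin{enumerate}
\item $\cD^0_A\{n\}$ is a $\bz[[x]]$-module on which $\cZ^*$ is the $x$-adic filtration, and $\gr^*_{\cZ}\nabla$ is the derivative
$$\LO_{A/\bz}[x]\longrightarrow\LO_{A/\bz}[x]\,dx,\qquad x^j\mapsto jx^{j-1}dx.$$
\item For every prime $p$, the $p$-completion of $\cN^m\nabla$ is
$$\frac{\gamma-1}{\gamma(x)-x}:\ \cN^m\cD_{A/\Lambda}\{n\}\longrightarrow\cN^{m-1}\cD_{A/\Lambda}\{n\}.$$
For $j\geq1$, the $p$-completion of $\cN^m\cZ^j\nabla$ is the map
$x^j\cN^{m-j}\cD_{A/\Lambda}\{n\}\to x^{j-1}\cN^{m-j}\cD_{A/\Lambda}\{n\}$ given by the same formula.
\end{enumerate}
\end{thm}

The fraction in (2) has its literal meaning when $A$ is $p$-torsion free and quasiregular semiperfectoid, for then $\cD_{A/\Lambda}\{n\}$ is a flat $\Lambda$-module. This case determines it for all $A$, by descent and left Kan extension. By (\ref{three}), the theorem describes the graded pieces of all four theories as $\cZ$-filtered complexes. Morin's formulas are its associated graded.

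Several earlier results are close to Theorem \ref{thmB}. For $THH$ alone, a two-term complex is given by the Sen operator \cite[\S5.5]{BL}. For odd $p$, the prism $\Lambda$ is the $\widetilde p$-de Rham prism of Bhatt and Lurie, who use the action of $\gamma$ to compute $\Prism_A\{n\}$ \cite[\S\S3.8, 4.8]{BL}. Difference quotients of $\gamma$ are used in \cite{GLQ} and \cite{Liu} to classify prismatic crystals. These descriptions through $\gamma$ exclude the base $\bz_2$, and they do not give the Nygaard filtration, on which $TC^-$, $TC^+$ and $\cZ^*$ depend. A Nygaard filtered two-term complex over a Breuil--Kisin prism is constructed in \cite{AKN} for quotients of $p$-adic integer rings; its differential is extracted from a cosimplicial diagram. Difference quotients on Nygaard filtered Wach modules appear in \cite{Abh}, and a spectral description of $THH(\bz)^\wedge_p$ for odd $p$ is given in \cite{DR}. What Theorem \ref{thmB} adds is a closed formula for the differential, valid with the Nygaard filtration for all rings and all primes, together with the identification of Morin's filtration.

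\subsection{Explicit formulas}\label{introexpl}

Let $P$ be \'etale over $\bz[T_1^{\pm1},\dots,T_d^{\pm1}]$, put $\theta_i=T_i\,\partial/\partial T_i$, and let $\Omega_p$ be the $p$-completion of the de Rham complex $\Omega_{P/\bz}$. The function $x$ is a local parameter at a primitive $\pp$-th root of unity. Let $h$ be the expansion of $\log(q^{\pp})$ in this parameter. Then $h^{|\mu|}\in x\bq_p[[x]]$. With $B_k$ the Bernoulli numbers, put
$$\tau(z)=\exp\Big(-\sum_{k>0,\ |\mu|\text{ divides }k}\frac{B_k}{k}\,\frac{z^k}{k!}\Big).$$
Define a $\bq_p[[x]]$-linear automorphism $E_n$ of the graded module $\Omega_p[1/p][[x]]$ by
$$E_n(f\,d\log T_J)=\tau(h)^{n-|J|}\Big(\prod_{i\in J}\tau(h\theta_i)\Big)(f)\ d\log T_J\qquad (J\subseteq\{1,\dots,d\}).$$
We write $[C\to C']$ for the total complex of a map of complexes, with $C$ in the zeroth column.

\begin{thm}\label{thmC} (cf. Section \ref{secsmooth}).
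The lattice $L=E_n(\Omega_p[[x]])$ is stable under the de Rham differential of $P$ and under $\nabla f(x)=(f(\gamma x)-f(x))/(\gamma x-x)$, and
$$(\LO_{P/\bs}\{n\})^\wedge_p\simeq X_p:=[L\stackrel{\nabla}{\longrightarrow}L].$$
On forms of degree $k$, the step $\cN^m\cZ^j$ is $[x^eL^k\to x^{\max(e-1,0)}L^k]$, where $e=\max(j,m-k)$. The integral complex $\LO_{P/\bs}\{n\}$ is the fiber product of $\Omega_{P/\bz}$ and $\prod_pX_p$ over $\prod_p\Omega_p$, where $X_p\to\Omega_p$ takes the constant term in the zeroth column.
\end{thm}

A similar model for complete intersections which are flat over $\bz_p$ is given in Theorem \ref{thmci}. To read off the attaching maps, let $y\in x+x^2\bq_p[[x]]$ be the constant multiple of $h$ with leading term $x$. For $k\geq1$ put
$$y_k=\frac{\pp\,y^k}{\gamma(x)-x}=x^{k-1}+\cdots,\qquad [k]=\frac{(1+\pp)^k-1}{\pp}\in k\bz_p^\times.$$

\begin{cor}\label{corD} (cf. Section \ref{secmaps}). Let $1\leq j<n$. Up to sign, the $p$-completion of the map $\partial_j$ of \textup{(\ref{attach})} for the ring $P$ is the chain map
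\begin{align*}
X_p/(\cN^n+\cZ^j)&\longrightarrow\big[\Omega_p^{<n-j}\otimes\bq/\bz\xrightarrow{[j]}\Omega_p^{<n-j}\otimes\bq/\bz\big]\simeq\Omega_p^{<n-j}/j,\\
\Big(\sum_k\alpha_ky^k,\ \sum_k\beta_ky_k\Big)&\longmapsto(\alpha_j,\beta_j).
\end{align*}
In particular, for $n>p$, the map $\partial_p:\Omega_p^{<n}\to\Omega_p^{<n-p}/p$ is a unit multiple of
$$\Theta_n(f\,d\log T_J)=\Big(n+\sum_{i\in J}(\theta_i^{|\mu|}-1)\Big)(f)\ d\log T_J.$$
For $p<n\leq2p$, the complex $(L\Omega^{<n}_{P/\bs})^\wedge_p$ is the fiber of this map.
\end{cor}

By the Cartier isomorphism, $\Theta_n$ acts on $H^k(\Omega_p/p)$ as $n-k$. This agrees with the action of the twisted Sen operator on de Rham cohomology modulo $p$; compare \cite[\S4.7]{BL} and \cite[\S6.5]{Bha}.

\section{Notations}

\subsection{Filtrations}

Let $\mathcal C$ be a presentably symmetric monoidal stable $\infty$-category. We denote by $\cN\mathcal C$ the $\infty$-category of complete $\bn^{\mathrm{op}}$-indexed filtrations $\cN^*M$ in $\mathcal C$, with the completed Day convolution $\hot$. We set $\cN^mM=\cN^0M$ for $m<0$. The functor $\gr^*_{\cN}$ is conservative and symmetric monoidal, and it preserves limits and colimits \cite[\S5.1]{BMS}. An object of $\mathcal C$ is regarded as a filtration with $\cN^1=0$. For $j\geq0$ we define $M\langle j\rangle$ and $M^{\geq j}$ by
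$$\cN^m(M\langle j\rangle)=\cN^{m-j}M,\qquad\cN^m(M^{\geq j})=\cN^{\max(m,j)}M.$$

\begin{lem}\label{formal}
Let $U$ be an $\mathbb E_\infty$-algebra in $\cN\mathcal C$ and let $V,M$ be $U$-modules. Then $\cZ^j:=V\hot_UM^{\geq j}$ is a complete filtration on $V\hot_UM$, with
$$\gr^j_{\cZ}\simeq(V\hot_U\gr^0_{\cN}U)\langle j\rangle\hot_{\gr^0_{\cN}U}\gr^j_{\cN}M.$$
It is exact in $M$, and it is multiplicative if $V$ and $M$ are $U$-algebras.
\end{lem}
\begin{proof}
The functor $M\mapsto M^{\geq*}$ is exact, and it is lax symmetric monoidal because $\max$ is subadditive. Its $j$-th graded piece is $(\gr^j_{\cN}M)\langle j\rangle$, on which $U$ acts through $\gr^0_{\cN}U$. This gives the formula. Finally $\gr^m_{\cN}\cZ^j=0$ for $m<j$, so $\lim_j\cZ^j=0$.
\end{proof}

We also use the Beilinson $t$-structure \cite[Theorem 5.4]{BMS}, \cite[\S2]{Ant}. Its connective covers satisfy $\gr^m\tau^B_{\geq i}=\tau_{\geq i-m}\gr^m$. Its heart is the symmetric monoidal category of cochain complexes with their stupid filtrations.

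\subsection{Morin's theorem}\label{secmorin}

We use \cite[Theorems 1.2, 4.15 and Corollary 4.3]{Mor} in the following form. If $A$ is quasi-lci with bounded torsion, then $\gr^*_FTHH(A)$ has a functorial multiplicative filtration $\cZ^*$, finite in each weight, and multiplication induces
\begin{equation}\label{morin}
\Big(\bigoplus_iL\Lambda^iL_{A/\bz}[i]\Big)\otimes^L_{\bz}\gr^j_FTHH(\bz)\simeq\gr^j_{\cZ}\gr^*_FTHH(A).
\end{equation}
Here $\gr^0_FTHH(\bz)=\bz$ and $\gr^j_FTHH(\bz)=\bz/j[2j-1]$ for $j\geq1$, as in B\"okstedt's computation.

\subsection{Prismatic cohomology}\label{secprism}

We follow the terminology of \cite[\S4]{BMS} for the quasisyntomic site. Colimits and tensor products of prismatic complexes are taken among $p$-complete objects with a complete Nygaard filtration. We need the following facts.

\begin{enumerate}
\item[(P1)] The Nygaard completed prismatic complexes $\hP_A\{n\}$ commute with sifted colimits of animated rings and satisfy quasisyntomic descent. If $S$ is quasiregular semiperfectoid, then $THH(S,\bz_p)$ is even and $\hP_S\{n\}=\pi_{2n}TP(S,\bz_p)$, with filtration induced by $\tau_{\geq2*}THH(S,\bz_p)$. If $S$ is perfectoid, then $\gr^*_{\cN}\hP_S$ is a polynomial ring $S[u]$, whose formation commutes with base change of perfectoid rings. See \cite[\S\S6, 7]{BMS}, \cite[\S13]{BS} and \cite[\S\S5.5, 5.8, 6.2]{BL}.
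\item[(P2)] Let $(B,(x))$ be a bounded prism, $R=B/x$, and $A$ an animated $R$-algebra. Let $\cD_{A/B}$ be the Nygaard completion of $\varphi^*\Prism_{A/B}$, and put $\cD_{A/B}\{n\}=\cD_{A/B}\otimes_B\varphi^*(B\{n\})$. These filtered complexes are functorial in the pair $(B,A)$. They commute with base change of prisms and with sifted colimits in $A$, and satisfy quasisyntomic descent. We have $\cD_{R/B}=B$ with its $x$-adic filtration, and
$$\cD_{A/B}\hot_BR\simeq(\LO_{A/R})^\wedge_p$$
as filtered algebras, for the Hodge filtration on the right. See \cite[\S15]{BS} and \cite[\S\S5.1, 5.2]{BL}.
\item[(P3)] There are multiplicative filtered maps $\hP_A\{n\}\to\cD_{A/B}\{n\}$, functorial in $(B,A)$. For $n=0$ they induce the identity of $A^\wedge_p$ on $\gr^0_{\cN}$. They are equivalences if $B$ is perfect \cite[\S5.6]{BL}.
\item[(P4)] For the prism $B=\bz_p[[q-1]]$ with ideal $([p]_q)$, the module $B\{1\}$ has a generator $s_0$ such that $(q-1)s_0$ is the prismatic logarithm of $q^p$ \cite[\S2.6]{BL}. In particular, for $a\in\bz_p^\times$ the automorphism $q\mapsto q^a$ multiplies $(q-1)s_0$ by $a$.
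\end{enumerate}

\section{The bifiltration $\cZ^*_RF^*$}\label{secbif}

\subsection{The Nygaard filtration}

For a spectrum $Y$ with an action of the circle $\bt$ we write $Y^?$ for $Y$, $Y^{h\bt}$ or $Y^{t\bt}$, according as $?=HH,C^-,P$. Let $DF(\bs)$ be the $\infty$-category of filtered spectra. We begin by repeating Morin's construction of $F^*$ with one more index.

\begin{prop}\label{nyg}
There are $\mathbb E_\infty$-algebras $\cN^*F^*T?(A)$ and $\cN^*F^*H?(A/R)$ in $\cN DF(\bs)$, and a map from the first to the second. They are functorial in the map of animated rings $R\to A$, commute with sifted colimits, and have the following properties.
\begin{enumerate}
\item There are multiplicative equivalences
$$\gr^m_{\cN}F^*T?(A)\simeq\gr^m_FTHH(A)\otimes_{\bz}\tau_{\geq2(*-m)}\bz^?,$$
and likewise for $H?(A/R)$, with $\gr^m_FHH(A/R)=L\Lambda^mL_{A/R}[m]$.
\item The spectrum $F^mTHH(A)$ is $m$-connective, and $\bt$ acts trivially on $\gr^m_FTHH(A)$. There are multiplicative maps
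$$\cN^mF^nT?(A)\to(F^mTHH(A))^?$$
which on $\gr^m_{\cN}$ are the canonical maps for a trivial action. The same holds for $H?(A/R)$.
\item $\cN^0F^*T?(A)$ is Morin's filtration whenever the latter is defined. As filtered complexes, $\gr^n_FHP(A/R)[-2n]\simeq\LO_{A/R}$ and $(\LO_{A/\bs}\{n\})^\wedge_p\simeq\hP_A\{n\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $R/\bz$ and $A/R$ are finitely generated polynomial algebras. As in \cite[\S3]{Ant}, let $\cN^*F^nH?(A/R)$ be the cover $\tau^B_{\geq2n}$ of $(\tau_{\geq*}HH(A/R))^?$. The assertions about $H?$ hold in this case. We extend the functor to all $R\to A$ by sifted colimits. The maps in (2) extend as well, because their targets are complete in $m$ by connectivity.

For an even spectrum $Y$ with $\bt$-action, put $\cN^mF^n\Phi(Y)=\tau_{\geq2n}((\tau_{\geq2m}Y)^?)$. The functor $\Phi$ is lax symmetric monoidal, and
$$\gr^m_{\cN}F^*\Phi(Y)\simeq(\pi_{2m}Y)[2m]\otimes_{\bz}\tau_{\geq2(*-m)}\bz^?.$$
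If $S$ is quasiregular semiperfectoid, then $(L\Lambda^mL_{S/\bz})^\wedge_p[m]$ lies in degree $2m$. So (1) and (2) identify $(\cN^*F^*H?(S/\bz))^\wedge_p$ with $\Phi(HH(S,\bz_p))$. For $A$ quasi-lci with bounded torsion we can therefore form the fiber product
$$\xymatrix{
\cN^*F^*T?(A)\ar[r]\ar[d]&\cN^*F^*H?(A/\bz)\ar[d]\\
\prod_pR\Gamma_{\mathrm{syn}}(A^\wedge_p,\Phi(THH(-,\bz_p)))\ar[r]&\prod_pR\Gamma_{\mathrm{syn}}(A^\wedge_p,\Phi(HH(-,\bz_p))).}$$
On $\cN^0$ this is \cite[Definition 1.1]{Mor}. By (\ref{morin}), the $m$-th motivic graded pieces of $THH$ and $HH$ lie in degrees $[m,2m]$ for all the rings involved. Hence $(-)^?$ and $(-)\otimes_{\bz}\tau_{\geq 2k}\bz^?$ commute with the products and totalizations in the square. So (1) and (2) pass from the other three corners to the fiber product.

Now restrict $\cN^*F^*T?$ to polynomial rings and extend it by sifted colimits. This preserves (1) and (2). It does not change the value on a quasi-lci ring with bounded torsion, by (1) and (\ref{morin}). The last equivalence in (3) holds for polynomial rings by construction, and in general by (P1).
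\end{proof}

Note that $\gr^0_{\cN}F^*T?(R)=\cN^*F^*H?(R/R)$.

\begin{lem}\label{bc1}
The natural map
$$\cN^*F^*T?(A)\hot_{\cN^*F^*T?(R)}\gr^0_{\cN}F^*T?(R)\longrightarrow\cN^*F^*H?(A/R)$$
is an equivalence.
\end{lem}
\begin{proof}
We may assume that $R/\bz$ and $A/R$ are polynomial. Write $G(A)=\gr^*_FTHH(A)$. By Proposition \ref{nyg}(1), we must show that $G(A)\otimes_{G(R)}R\simeq\gr^*_FHH(A/R)$.

Filter $G(A)\otimes_{G(\bz)}\bz$ by Morin's filtrations on $G(A)$ and $G(\bz)$. This filtration is finite in each weight. By (\ref{morin}), its associated graded is $\gr^*_FHH(A/\bz)$, placed in filtration zero. This settles the case $R=\bz$. Applying that case to both $A$ and $R$, we get
$$G(A)\otimes_{G(R)}R\simeq\gr^*_FHH(A/\bz)\otimes_{\gr^*_FHH(R/\bz)}R\simeq\gr^*_FHH(A/R),$$
since $\Omega^*_{A/\bz}$ is free over $\Omega^*_{R/\bz}$.
\end{proof}

\subsection{Definition of the bifiltration}

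\begin{defn}\label{defZ}
For a map of animated rings $R\to A$ we set
$$\cN^*\cZ^j_RF^*T?(A):=\cN^*F^*T?(A)\hot_{\cN^*F^*T?(R)}(\cN^*F^*T?(R))^{\geq j},$$
and $\cZ^*_RF^*T?(A):=\cN^0\cZ^*_RF^*T?(A)$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thmA}]
Multiplicativity, completeness in $j$ and the formula for $\gr^j_{\cZ_R}$ follow from Lemmas \ref{formal} and \ref{bc1} and Proposition \ref{nyg}(1). Each $\gr^m_{\cN}\cZ^j_RF^*$ has the form $Y\otimes_{\bz}\tau_{\geq2(*-m)}\bz^?$ with $Y$ connective, so $\cZ^j_RF^*$ is also complete for $F$.

Next we compare with \cite{Mor}. The $p$-adic bifiltration defined there is a limit, over certain maps $S\to S'$ of quasiregular semiperfectoid rings lying over $R\to A$, of the bifiltrations
\begin{equation}\label{morinlocal}
\tau_{\geq2n}\Big(\big(THH(S',\bz_p)\hot_{THH(S,\bz_p)}\tau_{\geq2j}THH(S,\bz_p)\big)^?\Big),
\end{equation}
see \cite[Propositions 4.4, 4.10]{Mor}. For these maps the complexes
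$$L\Lambda^kL_{S'/S}[-k]\hot_S\pi_{2j}THH(S,\bz_p)$$
are discrete \cite[Lemma 4.5]{Mor}. Our formula for the graded pieces then shows that $(\cZ^j_SF^nT?(S'))^\wedge_p$ is even and $2n$-connective. By Proposition \ref{nyg}(2) it therefore maps to (\ref{morinlocal}), naturally and multiplicatively. Passing to the limit, we get a map from $(\cZ^*_RF^*T?(A))^\wedge_p$ to Morin's bifiltration.

On $\gr^0_{\cZ}$ this is the equivalence between the filtrations of \cite{Ant} and \cite{BMS} on $H?(A/R,\bz_p)$, see \cite[Remark 1.2]{Ant}. On both sides, $\gr^j_{\cZ}$ is obtained from $\gr^0_{\cZ}$ by tensoring with the perfect complex $\gr^j_FTHH(R)^\wedge_p$. So the map is an equivalence. For $R=\bz$, the graded pieces with $j\geq1$ are profinitely complete, and hence so is $\cZ^1_{\bz}$. Our global bifiltration is therefore the fiber product of \cite[Definition 4.14]{Mor}.

Now let $A$ be any quasi-lci ring. Then $L\Lambda^iL_{A/\bz}$ lies in homological degrees $[0,i]$. The formula for $R=\bz$ shows that $Y_m=\gr^m_FTHH(A)$ lies in degrees $[m,2m]$. Since $Y_m$ is bounded, $Y_m\otimes_{\bz}\bz^?\simeq Y_m^?$. By Proposition \ref{nyg}, the cofiber of $F^nT?(A)\to T?(A)$ has a complete filtration with graded pieces $Y_m\otimes_{\bz}\tau_{<2(n-m)}\bz^?$. So this cofiber lies in degrees $<2n$, and $F^*$ is exhaustive. The last assertion is Proposition \ref{counter} below.
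\end{proof}

By Proposition \ref{nyg}(1), $\gr^*_{\cN}\gr^*_FTP(A)$ is a Laurent polynomial ring over $\gr^*_{\cN}\LO_{A/\bs}$, on a class which comes from $\bz^{t\bt}$. Checking on $\gr^*_{\cN}$, we obtain from Definition \ref{defZ} and Lemma \ref{bc1} filtered equivalences
\begin{align}
\cZ^j_R\LO_{A/\bs}\{n\}&\simeq\LO_{A/\bs}\{n\}\hot_{\LO_{R/\bs}}(\LO_{R/\bs})^{\geq j},\label{Zformula}\\
\LO_{A/R}&\simeq\LO_{A/\bs}\{n\}\hot_{\LO_{R/\bs}}R.\label{dRformula}
\end{align}
The identifications (\ref{three}) hold for all $A$ and respect $\cZ^*_R$. Indeed, $\gr^m_{\cN}\cZ^j_R\gr^n_FTC^-(A)$ vanishes for $m<n$ and agrees with its analogue for $TP$ when $m\geq n$. The analogue for $THH$ agrees with it for $m=n$ and vanishes otherwise.

\subsection{A finite ring on which $F^*$ is not exhaustive}

\begin{prop}\label{counter}
Let $A=\Fp[a,b]/(a,b)^2$. Then $\mathrm{colim}_n\,\pi_0F^nTP(A)\to\pi_0TP(A)$ is not surjective. The filtration $F^*TC^-(A)$ is not exhaustive either.
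\end{prop}
\begin{proof}
We use the weight decomposition of $THH$ of a split square-zero extension, see for instance \cite[\S4]{Ras}. The summand of $THH(A)$ of weight $w\geq1$ is the tensor product of $THH(\Fp)$ with
$$\bt_+\wedge_{C_w}\big(\{a,b\}^w_+\wedge S^{\mathbb R[C_w]-1}\big).$$
Let $\omega$ run over the primitive cyclic words in $a,b$ of even length $\ell=\ell(\omega)$. The word $\omega^p$ contributes a summand $THH(\Fp)\otimes Y_\omega$, where $Y_\omega=\bt_+\wedge_{C_p}S^{\mathbb R[C_{p\ell}]-1}$ has cells in dimensions $p\ell-1$ and $p\ell$. For any spectrum $E$ with $\bt$-action we have $(E\otimes Y_\omega)^{t\bt}\simeq\Sigma^\ell E^{tC_p}$.

Since $\pi_*THH(\Fp)^{tC_p}=\Fp[t^{\pm1}]$ with $|t|=-2$ \cite[\S IV.4]{NS}, the ring map $THH(\Fp)^{tC_p}\to\Fp^{tC_p}$ is surjective in even degrees. The sum over $\omega$ is also a product, by connectivity. We obtain a surjection
$$\pi_0TP(A)\longrightarrow V:=\prod_\omega\pi_0(\Fp\otimes Y_\omega)^{t\bt}=\prod_\omega\Fp.$$
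Let $V_s$ be the product over those $\omega$ with $p\ell\leq s$. Its dimension grows exponentially with $s$. The corresponding spectra $\Fp\otimes Y_\omega$ are $s$-truncated. So by Proposition \ref{nyg}(2), the map $\pi_0F^nTP(A)\to V_s$ factors through $\pi_0(F^nTP(A)/\cN^{s+1})$.

For fixed $n$, the length of this last group is bounded by a polynomial in $s$. To see this, let $M=L_{A/\Fp[a,b]}[-1]$, which is represented by a simplicial $A$-module $M_\bullet$ with finite free terms. By the formula of Theorem \ref{thmA} for $R=\Fp$, the complex $\gr^m_FTHH(A)[-2m]$ is an iterated extension of the $L\Lambda^kL_{A/\Fp}[-k]$ with $k\leq m$. By the transitivity triangle, each of these is an iterated extension of at most four complexes $L\Gamma^{k-i}(M)[-i]$ with $0\leq i\leq2$. By Proposition \ref{nyg}(1), only the groups $\pi_eL\Gamma^k(M)$ with $k\leq s$ and $0\leq e\leq2-2n$ contribute. Such a group is a subquotient of $\Gamma^k(M_e)$, whose length is polynomial in $k$.

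It follows that the closure of the image of $\pi_0F^nTP(A)$ in the compact group $V$ has infinite index, and so is nowhere dense. By Baire's theorem these countably many subgroups do not cover $V$. This proves the first claim. For $n\leq0$, Proposition \ref{nyg} identifies the cofiber of $F^nTC^-(A)\to F^nTP(A)$ with $\Sigma^2THH(A)_{h\bt}$, and the second claim follows.
\end{proof}

\section{The connection}\label{secconn}

We fix a prime $p$ until the proof of Theorem \ref{thmB}. The operator $\nabla$ is first defined on rings for which all the complexes are flat $\Lambda$-modules. We compute its fiber for $\bz_p$, and the general case follows by base change.

\subsection{The prism $\Lambda$}

We keep the notation of Section \ref{introconn}. Let $\Lambda'=\bz_p[[q-1]]$, on which $a\in\bz_p^\times$ acts by $\gamma_a(q)=q^a$. Let $\zeta$ be a primitive $\pp$-th root of unity and $\Phi_{\pp}$ the $\pp$-th cyclotomic polynomial. Put
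$$Q=q^{\pp},\qquad\lambda=q^{\pp/p}-1,\qquad\epsilon=\gamma(x)-x.$$
Thus $Q-1=\lambda\,\Phi_{\pp}(q)$ and $\gamma(q)=qQ$.

\begin{lem}\label{prism}
\begin{enumerate}
\item We have $x\Lambda'=\Phi_{\pp}(q)\Lambda'$. The ring $\Lambda'$ is free of rank $|\mu|$ over $\Lambda=(\Lambda')^\mu$, and $(\Lambda,(x))$ is a bounded prism.
\item We have $\gamma(x)\equiv(1+\pp)x$ modulo $x^2$, and $\epsilon\Lambda=\Lambda\cap(Q-1)\Lambda'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The series $x$ vanishes at $q=\zeta$, so it is divisible by $\Phi_{\pp}(q)$. Both take the value $p$ at $q=1$, so the quotient is a unit. Hence $\Lambda'/x=\bz_p[\zeta]$, and $\Lambda'$ is free of rank $|\mu|$ over $\bz_p[[x]]$. The latter ring is normal and fixed by $\mu$, so it is the ring of invariants. It is then a $\delta$-subring. The element $\delta(x)$ is a unit because its value at $q=1$ is $\delta(p)$.

(2) The substitution $q\mapsto q^{1+\pp}$ fixes $\zeta$ and has derivative $1+\pp$ there. This gives the congruence. At the $\pp$-th roots of unity, $x$ takes the values $0,p$ if $p$ is odd and $0,\pm2$ if $p=2$. So $\Lambda\cap(Q-1)\Lambda'$ is generated by $x(x-p)$, respectively by $x(x^2-4)$. This ideal contains $\epsilon$, since $\gamma$ is the identity modulo $Q-1$. Comparing linear terms, we see that $\epsilon$ generates it.
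\end{proof}

\begin{lem}\label{bc2}
Let $(B,(x))$ be a prism such that $R=B/x$ is $p$-torsion free. For every animated $R$-algebra $A$, the map of \textup{(P3)} induces a filtered equivalence
$$\hP_A\{n\}\hot_{\hP_R}B\stackrel{\sim}{\longrightarrow}\cD_{A/B}\{n\}.$$
\end{lem}
\begin{proof}
We may assume that $A$ is polynomial over $R$. Let $n=0$. By completeness it suffices to check the claim after applying $(-)\hot_BR$. By (\ref{dRformula}) and (P2), we then have an endomorphism of the filtered algebra $(\Omega_{A/R})^\wedge_p$ which is the identity on $\gr^0$. This algebra lies in the Beilinson heart. So the map is an endomorphism of the de Rham complex as a differential graded algebra. It is the identity in degree zero, and hence in all degrees.

For any $n$, the associated gradeds of both sides are free of rank one over those for $n=0$, on a generator of weight zero. By multiplicativity, applied to $n$ and $-n$, a generator maps to a generator.
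\end{proof}

\subsection{Difference quotients}\label{secdiff}

Let $P$ be \'etale over $\bz[T_1^{\pm1},\dots,T_d^{\pm1}]$ and $R=P^\wedge_p$. Only the case $P=\bz$ is needed for Theorem \ref{thmB}. We give $B=R[[x]]$ and $B'=B\otimes_\Lambda\Lambda'=R[[q-1]]$ the $\delta$-structures over $\Lambda$ and $\Lambda'$ with $\delta(T_i)=0$. Both are bounded prisms for the ideal $(x)$.

We call an $R$-algebra $A$ \emph{admissible} if it is $p$-torsion free and $p$-completely quasisyntomic, and if $L_{A/R}[-1]$ is $p$-completely flat. Examples are the quotients $R/(f_1,\dots,f_r)$ with $p,f_1,\dots,f_r$ a regular sequence. By the transitivity triangle, every $p$-torsion free quasiregular semiperfectoid $R$-algebra is also admissible.

Let $A$ be admissible and $A'=A\otimes_{\bz_p}\bz_p[\zeta]$. Write
$$\cD=\cD_{A/B}\{n\},\qquad\cD'=\cD\otimes_\Lambda\Lambda'=\cD_{A'/B'}\{n\}.$$
By (P2), the cofiber of $x:\gr^{m-1}_{\cN}\cD\to\gr^m_{\cN}\cD$ is $(L\Lambda^mL_{A/R})^\wedge_p[-m]$, which is discrete and $p$-torsion free. Therefore $\cD$ is a discrete module, the $\cN^m\cD$ are submodules, and $p$ and $x$ act injectively on $\gr^*_{\cN}\cD$. Moreover $\cD$ is derived $(p,x)$-complete, and $x,p$ is a regular sequence on it. So it is the completion of a free $\Lambda$-module, and in particular it is flat over $\Lambda$.

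\begin{lem}\label{cong}
Let $A$ be admissible.
\begin{enumerate}
\item Let $g$ be an automorphism of the $\delta$-ring $B'$ which is the identity modulo $Q-1$. Then $g$ acts as the identity on $\cD'/(Q-1)$, and $(g-1)/(Q-1)$ maps $\cN^m\cD'$ to $\cN^{m-1}\cD'$.
\item The automorphism $\gamma$ acts as the identity on $\cD/\epsilon$, and $\nabla:=(\gamma-1)/\epsilon$ maps $\cN^m\cD$ to $\cN^{m-1}\cD$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The ideal $(Q-1)$ is generated by $x\lambda$. So $g$ preserves $(x)$ and $(\lambda)$, and $(g,\mathrm{id})$ is an automorphism of the pair $(B',A')$. Put $R'=B'/x$. By Lemma \ref{bc2} we have $\cD'/x=\hP_{A'}\{n\}\hot_{\hP_{R'}}R'$, and $g$ acts trivially on this module.

On the other hand $(\lambda)$ is a $\delta$-ideal, and $B'/\lambda$ is a bounded prism with ideal $(x)=(p)$. By base change, $\cD'/\lambda$ is the complex attached to the pair $(B'/\lambda,A'/\lambda)$. On this pair $g$ induces the identity. Hence
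$$(g-1)\cD'\subseteq x\cD'\cap\lambda\cD'=(Q-1)\cD',$$
where the equality holds because $\cD'$ is flat over $\Lambda'$. The leading term of $Q-1$ for the $x$-adic filtration is $x$ times a divisor of $p$. It acts injectively on $\gr^*_{\cN}\cD'$, which gives the second claim.

(2) By Lemma \ref{prism}(2) and flatness, $\cD/\epsilon\to\cD'/(Q-1)$ is injective. Now apply (1) to $\gamma$, and note that the leading term of $\epsilon$ is $\pp x$.
\end{proof}

\subsection{The fiber of $\nabla$}

Take $P=\bz$, so that $B=\Lambda$. Let $S$ be $p$-torsion free and quasiregular semiperfectoid. By the functoriality in (P3), $\gamma$ fixes the image of $\hP_S$. So we have a complex of filtered $\hP_S$-modules
$$\hP_S\longrightarrow\cD_{S/\Lambda}\stackrel{\nabla}{\longrightarrow}\cD_{S/\Lambda}\langle1\rangle.$$
Applying $R\Gamma_{\mathrm{syn}}(\bz_p,-)$, we get maps of filtered $\hP_{\bz_p}$-modules
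\begin{equation}\label{key}
\hP_{\bz_p}\longrightarrow\Lambda\stackrel{\nabla}{\longrightarrow}\Lambda\langle1\rangle,
\end{equation}
with a nullhomotopy of the composite and an identification $\epsilon\nabla\simeq\gamma-1$.

\begin{prop}\label{exact}
The sequence \textup{(\ref{key})} is a fiber sequence.
\end{prop}
\begin{proof}
We check this on $\gr^m_{\cN}$. The case $m=0$ is clear, so let $m\geq1$. Consider the sheaves $X=\gr^m_{\cN}\hP_{-}$ and $Y=\gr^m_{\cN}\cD_{-/\Lambda}$. Then $X(\bz_p)=\bz_p/m[-1]$ by Section \ref{secmorin}, and $Y(\bz_p)=\bz_px^m$. The cofiber $C$ of $X(\bz_p)\to Y(\bz_p)$ is therefore an extension
$$0\to\bz_px^m\to C\to\bz_p/m\to0.$$
We must show that the map $C\to\bz_px^{m-1}$ induced by $\nabla$ is bijective. By Lemma \ref{prism}(2) it sends $x^m$ to $[m]x^{m-1}$. We have $[m]\in m\bz_p^\times$; this is why we take $\pp=4$ when $p=2$. Comparing indices, we see that it is enough to prove that $C$ is torsion free. Equivalently, the map $H^0(X(\bz_p)/p)\to H^0(Y(\bz_p)/p)$ should be injective.

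Let $S$ be the $p$-completion of $\bz_p[p^{1/p^\infty}]$. This is a perfectoid valuation ring with residue field $\Fp$, and a quasisyntomic cover of $\bz_p$. The sheaf $X/p$ takes discrete values on its \v{C}ech nerve, so $H^0(X(\bz_p)/p)$ injects into $X(S)/p$. It now suffices to show that $X(S)\to Y(S)$ is split injective.

We have $X(S)=Su^m$ by (P1). The module $Y(S)$ is finite free over $S$ by (P2), since $(L_{S/\bz_p})^\wedge_p\simeq S[1]$. Setting $q=1$ defines a map from $\Lambda$ to the perfect prism $(\bz_p,(p))$. Together with $S\to\Fp$, it gives an $S$-linear map
$$Y(S)\longrightarrow\gr^m_{\cN}\cD_{\Fp/\bz_p}\simeq\gr^m_{\cN}\hP_{\Fp}=\Fp u^m.$$
By (P1) and (P3), the image of $u^m$ under this map is nonzero. So $u^m$ is nonzero in $Y(S)\otimes_S\Fp$, and it is part of a basis of $Y(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $U=\LO_{\bz/\bs}$. Its graded pieces are $\bz$ in weight zero and $\bz/j[-1]$ in weight $j\geq1$. So $U\hot\bq\simeq\bq$, and the space of maps from $U$ to any complete filtered $\mathbb E_\infty$-$\bq$-algebra is contractible. The maps $U\to\hP_{\bz_p}\to\bz_p[[x]]$ for all $p$ give a map $U\to\widehat{\bz}[[x]]$. Since
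$$\bz[[x]]=\widehat{\bz}[[x]]\times_{(\widehat{\bz}\otimes\bq)[[x]]}\bq[[x]],$$
it lifts uniquely to a map of filtered $\mathbb E_\infty$-rings $U\to\bz[[x]]$.

Let $C$ now denote the cofiber of this map in $U$-modules. By Proposition \ref{exact}, $C^\wedge_p\simeq\Lambda\langle1\rangle$ for every $p$. We have $\gr^0_{\cN}C=0$. For $j\geq1$, the group $\gr^j_{\cN}C$ is an extension of $\bz/j$ by $\bz x^j$, and all its $p$-completions are torsion free. So it is free on $x^j/j$, which we denote by $x^{j-1}dx$. We define
$$\cD^0_A\{n\}=\LO_{A/\bs}\{n\}\hot_U\bz[[x]],\qquad\cD^1_A\{n\}=\LO_{A/\bs}\{n\}\hot_UC.$$

Apply Lemma \ref{formal} with $V=\LO_{A/\bs}\{n\}$ to the fiber sequence $U\to\bz[[x]]\to C$. We obtain a fiber sequence of bicomplete bifiltrations. On its first term, $\cZ^*$ is Morin's filtration by (\ref{Zformula}). Assertion (1) follows from (\ref{dRformula}) and the formula for $\gr^j_{\cZ}$ in Lemma \ref{formal}.

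After $p$-completion, our sequence is obtained from (\ref{key}) by applying $\hP_A\{n\}\hot_{\hP_{\bz_p}}(-)$. Lemma \ref{bc2} identifies its last two terms with $\cD_{A/\Lambda}\{n\}$ and $\cD_{A/\Lambda}\{n\}\langle1\rangle$. By functoriality it also identifies $\mathrm{id}\otimes\gamma$ with $\gamma$, so that $\epsilon\nabla\simeq\gamma-1$. Finally, for $j\geq1$ we have $\Lambda^{\geq j}=x^j\cdot\Lambda\langle j\rangle$ and $(\Lambda\langle1\rangle)^{\geq j}=x^{j-1}\cdot\Lambda\langle j\rangle$. This proves (2).
\end{proof}

\section{Explicit complexes}

\subsection{Complete intersections}

We return to the setting of Section \ref{secdiff}, with $A$ an admissible $R$-algebra. If $A=R/(f_1,\dots,f_r)$, then for $n=0$ the ring $\cD'$ is the Nygaard completion of the Frobenius twist of the prismatic envelope $B'\{f_1/x,\dots,f_r/x\}^\wedge$ \cite[\S7]{BS}. We will descend its $q$-de Rham complex \cite{Sch}, \cite[\S16]{BS} from $\Lambda'$ to $\Lambda$.

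For $a\in\bz_p$, let $\sigma_i^a$ be the $\Lambda'$-linear automorphism of $B'$ which is the identity modulo $Q-1$, multiplies $T_i$ by $Q^a$, and fixes the other coordinates. It exists and commutes with $\varphi$ because $P$ is \'etale over the torus. By Lemma \ref{cong} it acts on $\cD'$, and this action is trivial modulo $x$. Hence $\sigma_i^{p^ka}$ acts trivially modulo $(p,x)^{k+1}$, and by continuity $\sigma_i^a=\sum_k\binom ak(\sigma_i-1)^k$ on $\cD'$.

For $a\in\bz_p^\times$, the automorphism $\gamma_a$ acts diagonally on $\cD'=\cD\otimes_\Lambda\Lambda'$, and $\gamma_a\sigma_i\gamma_a^{-1}=\sigma_i^a$. Put
$$\nabla_i=\frac{\sigma_i-1}{Q-1},\qquad c_{a,i}=\frac{Q^a-1}{Q-1}\cdot\frac{\sigma_i-1}{\sigma_i^a-1}.$$
Here $c_{a,i}$ is a power series in $Q-1$ and $\sigma_i-1$ with coefficients in $\bz_p$ and constant term $1$. It is a filtered automorphism of $\cD'$. By Lemma \ref{cong}, the operator $(c_{a,i}-1)/(Q-1)$ is defined and lowers the filtration by at most one. The definitions give
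\begin{equation}\label{cocycle}
c_{ab,i}=c_{a,i}\,\gamma_ac_{b,i}\gamma_a^{-1},\qquad c_{a,i}\,\gamma_a\nabla_i=\nabla_i\gamma_a.
\end{equation}

Let $K'=\bigoplus_J\cD'\langle|J|\rangle e_J$ be the Koszul complex of the commuting operators $\nabla_1,\dots,\nabla_d$, where $J\subseteq\{1,\dots,d\}$. By (\ref{cocycle}), the group $\bz_p^\times$ acts on this filtered complex by
$$\gamma_a(ve_J)=\Big(\prod_{i\in J}c_{a,i}\Big)\gamma_a(v)\,e_J.$$
We let $K=K(A)\{n\}$ be the subcomplex of $\mu$-invariants, taken termwise.

\begin{lem}\label{descent}
As a filtered graded $\Lambda$-module, $K\cong\bigoplus_J\cD\langle|J|\rangle$, functorially in $A$. Moreover $K\otimes_\Lambda\Lambda'=K'$. The automorphism $\gamma$ is the identity on $K/\epsilon$, and $\nabla=(\gamma-1)/\epsilon$ is a map of filtered complexes $K\to K\langle1\rangle$.
\end{lem}
\begin{proof}
Put $\beta=1/(p-1)$ if $p$ is odd, and $\beta=q/(q-q^{-1})$ if $p=2$. In both cases $\sum_{a\in\mu}\gamma_a(\beta)=1$ and $(Q-1)\gamma_a(\beta)\in x\Lambda'$. Hence
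$$w_i=\sum_{a\in\mu}\gamma_a(\beta)c_{a,i}=1+\sum_{a\in\mu}\gamma_a(\beta)(c_{a,i}-1)$$
is a filtered $\Lambda'$-linear endomorphism of $\cD'$ which is the identity modulo $x$. So it is a filtered automorphism. By (\ref{cocycle}) we have $c_{b,i}\gamma_bw_i=w_i\gamma_b$ for $b\in\mu$. Thus $v\mapsto(\prod_{i\in J}w_i)(v)e_J$ is a $\mu$-equivariant isomorphism from $\cD\otimes_\Lambda\Lambda'$ onto the summand $\cD'e_J$.

Since $\cD$ is flat over $\Lambda$, we have $(\cD\otimes_\Lambda\Lambda')^\mu=\cD$. This proves the first two claims. The automorphism $\gamma$ is the identity on $K'/(Q-1)$, and we conclude as in Lemma \ref{cong}(2).
\end{proof}

\begin{thm}\label{thmci}
For every admissible $R$-algebra $A$ there is a functorial filtered equivalence
$$\hP_A\{n\}\simeq[K\stackrel{\nabla}{\longrightarrow}K\langle1\rangle].$$
For $j\geq1$ it identifies $\cZ^j_{\bz}$ with $[x^jK\to x^{j-1}K\langle1\rangle]$, endowed with the induced Nygaard filtration.
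\end{thm}
\begin{proof}
Let $S$ be a $p$-torsion free quasiregular semiperfectoid $R$-algebra. The image of $\cD_{S/\Lambda}\{n\}\to\cD_{S/B}\{n\}$ is fixed by the $\sigma_i$. So we have a map of complexes $\cD_{S/\Lambda}\{n\}\to K(S)\{n\}$. It is linear over $\cD_{S/\Lambda}$, respects the Nygaard and $x$-adic filtrations, and commutes with $\nabla$. The terms of $K$ satisfy descent by Lemma \ref{descent}. We obtain, for every admissible $A$, a map
$$\psi:\cD_{A/\Lambda}\{n\}\longrightarrow K(A)\{n\}$$
with the same properties. By Theorem \ref{thmB}, it remains to show that $\psi$ is a filtered equivalence.

Apply Lemma \ref{bc2} to the source and to each term of the target. It shows that $\psi$ is obtained from the case $A=R$, $n=0$ by applying $\hP_A\{n\}\hot_{\hP_R}(-)$. In that case we may extend scalars to $\Lambda'$ and then reduce modulo $x$.

The source becomes the $p$-completed de Rham complex $\Omega'$ of $R'$ over $\bz_p[\zeta]$, by (P2). So does the target, because $\nabla_i\equiv\theta_i$ on $B'$ modulo $Q-1$. Both lie in the Beilinson heart. So the target is a differential graded $\Omega'$-module, on which $R'$ acts in the usual way, and our map is a module map sending $1$ to $1$. The Leibniz rule $df\cdot\omega=d(f\omega)-f\,d\omega$ forces the whole module structure to be the usual one. Hence the map is the identity.
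\end{proof}

\subsection{Smooth rings}\label{secsmooth}

We embed $K'$ in the rational de Rham complex by a Taylor expansion, as in \cite[\S4]{Sch}.

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $A=R$. Pull back the generator $s_0$ of (P4) along $q\mapsto q^{\pp/p}$ and then along $\varphi$. This gives $\cD'=B's^n$, with
$$\gamma_a(s)=a\,\frac{Q-1}{Q^a-1}\,s.$$
Embed $B'$ in the $x$-adic completion $R'[1/p][[x]]$ of $B'[1/p]$. There we have $Q=e^h$ and $\gamma_a(h)=ah$. We also have $\sigma_i=e^{h\theta_i}$, by \'etaleness. With $\Td(z)=z/(e^z-1)$, we find
$$\frac{\Td(h\theta_i)}{\Td(h)}\nabla_i=\theta_i,\qquad
\frac{\Td(ah\theta_i)}{\Td(ah)}=\frac{\Td(h\theta_i)}{\Td(h)}\,c_{a,i},\qquad
\frac{\Td(ah)}{\Td(h)}=\frac{\gamma_a(s)}{s}.$$
These identities say that
$$\iota(fs^ne_J)=\Td(h)^{n-|J|}\Big(\prod_{i\in J}\Td(h\theta_i)\Big)(f)\ d\log T_J$$
is a $\bz_p^\times$-equivariant embedding of $K'$ in the complex $(\Omega_p\otimes_{\bz_p}\bq_p(\zeta))[[x]]$.

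From $\log\Td(z)=-z/2-\sum_{k\geq2}B_kz^k/(k\cdot k!)$ we get $\tau(z)^{|\mu|}=\prod_{a\in\mu}\Td(az)$. We claim that $\tau(z)/\Td(z)$ gives an automorphism of $B'$ for $z=h$ and for $z=h\theta_i$. If $p$ is odd, this holds because
$$\tau(z)/\Td(z)\in1+(e^z-1)\bz_p[[e^z-1]].$$
If $p=2$, then $\tau(z)/\Td(z)=e^{z/2}$. Here $e^{h/2}=-q^2\in1+x\Lambda'$. The operators $e^{\pm h\theta_i/2}=\sum_k(e^{\pm h/2}-1)^k\binom{\theta_i}{k}$ preserve $B'$, since $\binom{\theta_i}{k}=T_i^k(\partial/\partial T_i)^k/k!$ preserves $R$. This proves the claim.

It follows that $\iota(K')=E_n(\Omega_p[[x]]\otimes_\Lambda\Lambda')$. As $E_n$ commutes with $\mu$, we get $\iota(K)=L$. The Nygaard filtration of $\cD'$ is the $x$-adic one, so the $p$-adic assertions follow from Lemma \ref{descent} and Theorem \ref{thmci}.

Finally, $\cZ^1\LO_{P/\bs}\{n\}$ is profinitely complete. So $\LO_{P/\bs}\{n\}$ is the fiber product of $\gr^0_{\cZ}=\Omega_{P/\bz}$ and $\prod_pX_p$ over $\prod_p\Omega_p$. It remains to identify the equivalence $\Omega_p\simeq\gr^0_{\cZ}X_p=L/xL=\Omega_p$. For $n=0$ it is the identity, by the proofs of Lemma \ref{bc2} and Theorem \ref{thmci}. For any $n$ it is $\Omega_p$-linear and compatible with $\bz_p\to R$, so it is multiplication by a unit of $\bz_p$. We rescale the equivalence with $X_p$ by this unit.
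\end{proof}

\subsection{The attaching maps}\label{secmaps}

\begin{proof}[Proof of Corollary \ref{corD}]
From $\gamma_a(h)=ah$ we see that $y$ is fixed by $\mu$ and that $\gamma(y)=(1+\pp)y$. Hence $\nabla(y^k)=[k]y_k$. Put $X=X_p/\cN^n$ and
$$G=\gr^j_{\cZ}X=\big[\Omega_p^{<n-j}\xrightarrow{[j]}\Omega_p^{<n-j}\big].$$
Taking the coefficients $(\alpha_j,\beta_j)$ defines a chain map $X/\cZ^{j+1}\to G\otimes\bq$ which restricts to the inclusion on $G$. So we have a map of exact sequences
$$\xymatrix{
0\ar[r]&G\ar[r]\ar@{=}[d]&X/\cZ^{j+1}\ar[r]\ar[d]&X/\cZ^j\ar[r]\ar[d]&0\\
0\ar[r]&G\ar[r]&G\otimes\bq\ar[r]&G\otimes\bq/\bz\ar[r]&0.}$$
The boundary map of the upper row is $\partial_j$. That of the lower row is an equivalence, because $G\otimes\bq$ is acyclic. This proves the first assertion.

For the second, we claim that there are $b\in\bz_p$ and $c\in\bz_p^\times$ with
\begin{equation}\label{first}
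\tau(h\theta)\equiv1+\Big(bx^{p-1}+\frac cp\,x^p\Big)\theta^{|\mu|}\pmod{x^{p+1}},
\end{equation}
where $\theta$ is a variable and $b=0$ if $p=2$.

For $p=2$ we have $q=\zeta e^{h/4}$ and $x=2\zeta\sinh(h/4)$. So $\tau(h\theta)\equiv1-h^2\theta^2/24\equiv1+x^2\theta^2/6$, as claimed.

For odd $p$ we have $h^{p-1}\equiv-\prod_{a\in\mu}(Q^a-1)$ modulo $x^{2p-2}$, since the ratio of the two sides is a series in $h^{p-1}$ with constant term $1$. The product equals $x^{p-1}N$, where $N\in\Lambda$ generates the ideal $(q-1)^{p-1}\Lambda'$. Thus $\Lambda/N$ is free of rank one over $\bz_p$, and $N$ vanishes at $x=p$. So $N$ is a unit times $x-p$. Now (\ref{first}) follows, because $B_{p-1}$ has valuation $-1$ and $2p-2\geq p+1$.

By (\ref{first}), $E_n\equiv1+(bx^{p-1}+\frac cpx^p)\Theta_n$ modulo $x^{p+1}$. So for $\omega\in\Omega_p$ the lattice $L$ contains
$$E_n(\omega-bx^{p-1}\Theta_n\omega)\equiv\omega+\frac cp\,\Theta_n(\omega)\,y^p\pmod{x^{p+1}}.$$
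Therefore $\omega\mapsto(\omega,0)$ is a chain map $\Omega_p^{<n}\to X/\cZ^p$. It is a quasi-isomorphism, because $\gr^k_{\cZ}X$ is acyclic when $p\nmid k$. By the first assertion, its composite with $\partial_p$ sends $\omega$ to $\pm(\frac cp\Theta_n\omega,0)$, as required. If $n\leq2p$, then $\cZ^{p+1}X$ is acyclic, which gives the last assertion.
\end{proof}

\begin{example}
Let $P=\bz$ and $p=2$, and write $x=2\sin\vartheta$. Then $\gamma(\vartheta)=5\vartheta$, so $\gamma(x)=x^5-5x^3+5x$, and
$$\tau(h)=\frac{2\vartheta}{\sin2\vartheta}=\sum_{k\geq0}\frac{(k!)^2}{(2k+1)!}\,x^{2k}.$$
The complexes $X_2$ have two terms, so the motivic spectral sequence degenerates. Thus $\pi_{2n}TP(\bz,\bz_2)$ and $\pi_{2n-1}TP(\bz,\bz_2)$ are the kernel and the cokernel of
$$f(x)\longmapsto\frac{f(x^5-5x^3+5x)-f(x)}{x^5-5x^3+4x}$$
on the lattice $\tau(h)^n\bz_2[[x]]$.
\end{example}

\begin{rem}
Two questions are left open. We have determined the extensions between the graded pieces of $\cZ^*$ inside each $\gr^n_F$, but not the extensions between different graded pieces of $F^*$. We also do not know whether $F^*TP(A)$ fails to be exhaustive for every finitely generated ring $A$ which is not a local complete intersection.
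\end{rem}

\end{document}
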